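\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\odw{\operatorname{odw}}
\def\glc{\operatorname{glc}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\par\bigskip\noindent{\bf (#1) Claim: }{\em #2}\par\bigskip\noindent\ignorespaces}

\title{Sharp bounds for tree-length and geodesic loaded cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How accurately do the geodesic loaded cycles of a graph measure its tree-length? Suppose that a (possibly infinite) graph, not a forest, has tree-length $w$, and that the largest load of a geodesic loaded cycle is $\ell$. Berger and Seymour proved that $w-1\le \ell\le 3w$. We will find the best possible form of their theorem.

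For countable graphs the lower bound improves to $w+1\le \ell$, and nothing more is true: every pair $(w,\ell)$ with $\max(3,w+1)\le \ell\le 3w$ occurs. For arbitrary graphs the right bound is $w\le \ell$, and for every $w\ge 3$ other than $5$ we construct a graph that attains it.

Finite graphs come within one of the countable bound. Using the Borsuk--Ulam theorem, we show that every pair with $w+2\le \ell\le 3w$ occurs in a finite graph. In particular, the factor of three between the two sides of the Berger--Seymour theorem cannot be reduced, even for finite graphs.
\end{abstract}

\section{Introduction}

Our graphs are simple but need not be finite, and ``countable'' includes finite. The distance between vertices $u,v$ of $G$ is denoted by $d_G(u,v)$, and the diameter of a set of vertices is always measured in $G$. A {\em tree-decomposition} $(T,(B_t:t\in V(T)))$ of $G$ consists of a (possibly infinite) tree $T$ and sets $B_t\subseteq V(G)$, called {\em bags}, with two properties:
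\begin{itemize}
\item each vertex of $G$ lies in a bag, and the two ends of each edge lie in a common bag; and
\item for each $v\in V(G)$, the set $\{t:v\in B_t\}$ induces a subtree of $T$.
\end{itemize}
Let $\odw(G)$ be the least integer $w\ge 0$ such that $G$ has a tree-decomposition whose bags all have diameter at most $w$, or $\infty$ if there is none. This is the {\em tree-length} of Dourisboure and Gavoille~\cite{DG}. Our notation is that of Berger and Seymour~\cite{BS}, who call it {\em outer diameter-width}.

What forces $\odw(G)$ to be large? A long cycle without shortcuts does, but such a cycle need not be present. Berger and Seymour found that the remedy is to count only some of the edges of the cycle. A {\em loaded cycle} is a pair $(C,F)$ where $C$ is a cycle and $F\subseteq E(C)$; its {\em load} is $|F|$. For $u,v\in V(C)$, let $d_{C,F}(u,v)$ be the least number of edges of $F$ in a path of $C$ from $u$ to $v$. We call $(C,F)$ {\em geodesic} if $d_{C,F}(u,v)\le d_G(u,v)$ for all $u,v\in V(C)$. Let $\glc(G)$ be the supremum of the loads of the geodesic loaded cycles of $G$, taken to be zero for a forest. If $G$ has a cycle then $\glc(G)\ge 3$, since we can load all the edges of a shortest cycle. Their main result is:

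\begin{thm}\label{BSthm}
{\bf Theorem \cite{BS}:} Every graph $G$ satisfies $\odw(G)-1\le \glc(G)\le 3\odw(G)$.
\end{thm}

They also state the first inequality in the slightly stronger form $2\lfloor \odw(G)/2\rfloor\le \glc(G)$. Dragan~\cite{dragan} later sharpened several of the other inequalities in~\cite{BS}, and found more parameters that lie within a constant factor of tree-length. But as far as we know, the best possible form of \ref{BSthm} has not been determined.

The second inequality is tight for a cycle of length $3w$. What about the first? The definition of a geodesic loaded cycle with load $\ell$ only asks for distances up to $\ell/2$, so one might hope that $\glc(G)$ is always at least about $2\odw(G)$. This turns out to be false, but the inequality can be improved, and the amount of improvement depends on the cardinality of the graph. We will prove:

\begin{thm}\label{main0}
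{\bf Theorem:} Let $G$ be a graph with a cycle. Then $\odw(G)\le \glc(G)$; and if $G$ is countable, then $\odw(G)+1\le \glc(G)$.
\end{thm}

Most of the paper is spent showing that both these bounds are best possible. Let us say that $G$ has {\em type $(w,\ell)$} if $\odw(G)=w$ and $\glc(G)=\ell$.

\begin{thm}\label{types0}
{\bf Theorem:} Let $w,\ell$ be integers with $3\le \ell\le 3w$.
\begin{itemize}
\item If $\ell\ge w+2$, there is a finite connected graph of type $(w,\ell)$.
\item If $\ell=w+1$, there is a countable connected graph of type $(w,\ell)$.
\item If $\ell=w\ne 5$, there is a connected graph of type $(w,\ell)$ with $2^{\aleph_0}$ vertices.
\end{itemize}
\end{thm}

For countable graphs, these three theorems describe the relation between the two parameters completely:

\begin{thm}\label{countable0}
{\bf Theorem:} Let $w,\ell$ be positive integers. There is a countable graph of type $(w,\ell)$ if and only if $\max(3,w+1)\le \ell\le 3w$.
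\end{thm}

The first statement of \ref{types0} also shows that no inequality $\glc(G)\ge c\odw(G)-c'$ with $c>1$ holds for all finite graphs. Two questions are left open. For arbitrary graphs there is one type that we cannot decide, namely $(5,5)$. For finite graphs, we do not know whether the $+1$ in \ref{main0} can be replaced by $+2$; by \ref{types0} it cannot be replaced by $+3$, for any value of $\odw(G)$.

Why should cardinality matter? There is a precedent in chordal graphs. A finite chordal graph has a tree-decomposition into cliques~\cite{gavril}, but Halin~\cite{halin} showed that a countable chordal graph need not have one. Diestel~\cite{diestel} discusses further examples, including an uncountable one built on the binary tree; see also Pitz, Real and Schaut~\cite{PRS}. Our two infinite constructions exploit the same kinds of obstruction, at larger distances. The finite construction is quite different, and is topological.

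We prove \ref{main0} in section~\ref{sec:load}. The three constructions are given in sections~\ref{sec:countable}, \ref{sec:uncountable} and~\ref{sec:finite}, and in section~\ref{sec:types} we deduce \ref{types0}.

\section{Consequences of bounded load}\label{sec:load}

Let us say a set of vertices is {\em connected} if it is nonempty and induces a connected subgraph; and we identify components with their vertex sets. If $S$ is a vertex or a set of vertices, $N^h[S]$ denotes the set of vertices at distance at most $h$ from $S$. For $A\subseteq V(G)$, let $N(A):=N^1[A]\setminus A$.

Berger and Seymour made their loaded cycle from two shortest paths running towards a fixed root. We will do much the same, but the root is replaced by an arbitrary connected set, and we load two or three extra edges.

\begin{thm}\label{boundary}
{\bf Lemma:} Let $\ell\ge 3$ be an integer, let $h:=\lfloor (\ell-1)/2\rfloor$, and let $G$ be a graph with $\glc(G)\le \ell$. If $S\subseteq V(G)$ is connected, and $A$ is a component of $G\setminus N^h[S]$, then $N(A)$ has diameter at most $\ell-2$.
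\end{thm}
\Proof
Let $L:=\ell+1$; thus $L$ is $2h+2$ or $2h+3$. Suppose that $u,v\in N(A)$ and $d_G(u,v)\ge L-2$. Both $u,v$ have distance exactly $h$ from $S$. Let $W$ be a shortest path of $G[S]$ from a vertex $p\in N^h[u]$ to a vertex $q\in N^h[v]$. Then $p$ is the only vertex of $W$ in $N^h[u]$, and $q$ is the only vertex of $W$ in $N^h[v]$.

Let $P$ be a path with vertices $u=p_1,\ldots,p_{h+1}=p$ in order, and let $Q$ be a path with vertices $v=q_1,\ldots,q_{h+1}=q$. Both $p_i$ and $q_i$ have distance $h+1-i$ from $S$. So if $p_i=q_j$, then $i=j$ and $L-2\le d_G(u,v)\le 2(i-1)$, which forces $i=h+1$ and $L=2h+2$. Hence $P,Q$ are disjoint, except that $p=q$ is possible when $L$ is even. Let $R$ be a path from $u$ to $v$ with nonempty interior contained in $A$. Then $C:=P\cup W\cup Q\cup R$ is a cycle. Let $F$ consist of the edges of $P\cup Q$, the first and last edges of $R$, and, if $L$ is odd, one edge of $W$. Thus $|F|=L$, and to obtain a contradiction it suffices to show that $(C,F)$ is geodesic.

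Start in the interior of $R$ and walk once round $C$, meeting $u$ before $v$. For $z\in V(C)$ let $f(z)$ be the number of edges of $F$ passed before reaching $z$. Then $d_{C,F}(y,z)$ is the distance from $f(y)-f(z)$ to the nearest multiple of $L$. Define
$$g(z):=\max(0,\,h+1-d_G(z,S)).$$
Let us say that $z\in V(C)$ is {\em positive} if $f(z)\equiv g(z)$ modulo $L$, and {\em negative} if $f(z)\equiv -g(z)$. The vertices of $P$ are positive, those of $Q$ are negative, and those in the interior of $R$ are both. If $L$ is even, the vertices of $W$ are both. If $L$ is odd, they are positive before the loaded edge of $W$, and negative after it.

Let $y,z\in V(C)$. If they are both positive or both negative, then
$$d_{C,F}(y,z)\le |g(y)-g(z)|\le d_G(y,z).$$
So we may assume that $y$ is not negative and $z$ is not positive. Let $i:=g(y)$ and $j:=g(z)$. Then $f(y)=i$ and $f(z)=L-j$, and it is enough to prove that $d_G(y,z)\ge L-i-j$. If neither vertex is in $W$, then $y=p_i$ and $z=q_j$, and
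$$d_G(y,z)\ge d_G(u,v)-(i-1)-(j-1)\ge L-i-j.$$
Thus we may assume that one of them is in $W$, and consequently $L=2h+3$. If both are in $W$, then $L-i-j=1$, and we are done since $y\ne z$. From the symmetry, the only remaining case is that $y=p_i$ and $z\in V(W)$. Here $z\ne p$, because $p$ is positive. Hence $d_G(u,z)\ge h+1$, and
$$d_G(y,z)\ge h+1-(i-1)=L-i-j.$$
This proves \ref{boundary}.~\bbox

Now we can prove \ref{main0}, which we restate. For general graphs the decomposition is the breadth-first layering used in~\cite{DG,BS}, which goes back to~\cite{BCD,CD}. For countable graphs we gain one more by growing the root set a vertex at a time, as is usual for chordal graphs.

\begin{thm}\label{main}
{\bf Theorem:} Let $G$ be a graph with a cycle. Then $\odw(G)\le \glc(G)$; and if $G$ is countable, then $\odw(G)+1\le \glc(G)$.
\end{thm}
\Proof
Let $\ell\ge 3$ be an integer. It suffices to show that every connected graph $G$ with $\glc(G)\le \ell$ satisfies $\odw(G)\le \ell$, and $\odw(G)\le \ell-1$ if it is countable; because tree-decompositions of the components of a graph can be joined into one. Let $h:=\lfloor (\ell-1)/2\rfloor$.

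Choose connected sets $S_1\subseteq S_2\subseteq\cdots$ with union $V(G)$, such that $|S_1|=1$ and $S_{i+1}\subseteq N^1[S_i]$ for each $i$. (The balls around a vertex will do.) If $G$ is countable, choose them with $|S_{i+1}\setminus S_i|\le 1$ for each $i$. This is possible: enumerate $V(G)$, and for each vertex in turn, add the vertices of a path leading to it, one at a time. Let $Z_0:=\emptyset$, and $Z_i:=N^h[S_i]$ for $i\ge 1$.

The vertices of our tree $T$ are the pairs $(i,A)$ where $i\ge 0$ and $A$ is a component of $G\setminus Z_i$. Its root is $(0,V(G))$, and for $i\ge 1$ the parent of $(i,A)$ is the pair $(i-1,A')$ with $A\subseteq A'$. Define
$$B_{(i,A)}:=N(A)\cup (A\cap Z_{i+1}).$$

\claim{1}{$(T,(B_t:t\in V(T)))$ is a tree-decomposition of $G$.}
For $v\in V(G)$, let $i(v)$ be maximum with $v\notin Z_{i(v)}$, and let $A_v$ be the component of $G\setminus Z_{i(v)}$ containing $v$. Call $(i(v),A_v)$ the {\em home} of $v$; its bag contains $v$. If $uv$ is an edge with $i(u)\le i(v)$, then $u\in Z_{i(v)+1}$ and $u\in A_v\cup N(A_v)$, so this bag contains $u$ as well. Suppose that $v\in B_{(j,A)}$, where $(j,A)$ is not the home of $v$. Then $v\in N(A)\subseteq Z_j$, and so $j\ge 1$. If $(j-1,A')$ is the parent of $(j,A)$, then $v\in A'\cup N(A')$, and therefore $v\in B_{(j-1,A')}$. Thus, by repeatedly passing to the parent, we reach the home of $v$ through vertices whose bags contain $v$. This proves (1).

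\bigskip

The bag at the root is $Z_1$, which has diameter at most $2h\le \ell-1$. Now let $(i,A)\in V(T)$ with $i\ge 1$. By \ref{boundary}, $N(A)$ has diameter at most $\ell-2$. Since $Z_{i+1}\subseteq N^1[Z_i]$, every vertex of $A\cap Z_{i+1}$ has a neighbour in $N(A)$. So two vertices of $B_{(i,A)}$ have distance at most $\ell$, and at most $\ell-1$ unless both lie in $A\cap Z_{i+1}$. This gives the first assertion. If $G$ is countable, then $A\cap Z_{i+1}$ is either empty or contained in $N^h[s]$, where $s$ is the unique vertex of $S_{i+1}\setminus S_i$; and so it has diameter at most $2h\le \ell-1$. This proves \ref{main}.~\bbox

\section{Countable graphs}\label{sec:countable}

For the constructions we need some preliminaries. First, if $(C,F)$ is geodesic then so is $(C,F')$ for every $F'\subseteq F$. Hence, to show that $\glc(G)\le \ell$, we need only exclude load exactly $\ell+1$.

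Second, given a tree-decomposition $(T,(B_t:t\in V(T)))$ and a connected set $A$, let $T(A)$ be the subgraph of $T$ induced on $\{t:B_t\cap A\ne \emptyset\}$. It is a subtree, since it is the union of the subtrees for the vertices of $A$, and adjacent vertices have intersecting subtrees.

Third, two walkers on a geodesic loaded cycle can exchange places while staying far apart. When the load is odd they can even do so moving one at a time, and we will need this to get exact results.

\begin{thm}\label{swap}
{\bf Lemma:} Let $(C,F)$ be a geodesic loaded cycle in $G$ with load $L\ge 3$. Then there is a sequence $(a_0,b_0),\ldots,(a_n,b_n)$ of pairs of vertices, with $(a_n,b_n)=(b_0,a_0)$, such that:
\begin{itemize}
\item for $0\le i\le n$, $d_G(a_i,b_i)\ge \lfloor L/2\rfloor$, and one of $a_i,b_i$ is an end of an edge in $F$; and
\item for $1\le i\le n$, both $d_G(a_{i-1},a_i)$ and $d_G(b_{i-1},b_i)$ are at most one, and if $L$ is odd then one of them is zero.
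\end{itemize}
\end{thm}
\Proof
Let $m:=\lfloor L/2\rfloor$. Let the components of $C\setminus F$ be the paths $P_0,\ldots,P_{L-1}$, reading subscripts modulo $L$, where $P_i$ runs from $x_i$ to $y_i$ and $y_ix_{i+1}\in F$. If $j-i\equiv \pm m$ modulo $L$, then every vertex of $P_i$ has distance at least $m$ from every vertex of $P_j$. We start at $(x_0,x_m)$, and move both terms forwards along $C$, as follows.

If $L=2m+1$, we go from $(x_i,x_{i+m})$ to $(x_i,x_{i+m+1})$ by moving the second term, and then to $(x_{i+1},x_{i+m+1})$ by moving the first. If $L=2m$, we go from $(x_i,x_{i+m})$ to $(y_i,x_{i+m})$ and then to $(y_i,y_{i+m})$, moving one term at a time, and then to $(x_{i+1},x_{i+m+1})$ in a single step. In each case we stop on reaching $(x_m,x_L)=(x_m,x_0)$. This proves \ref{swap}.~\bbox

In our first example, no such exchange is possible.

\begin{thm}\label{countableex}
{\bf Theorem:} For every integer $w\ge 2$, there is a countable connected graph of type $(w,w+1)$.
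\end{thm}
\Proof
Let $h:=\lfloor w/2\rfloor$. The vertices of $G$ are the non-increasing functions $a$ from the positive integers to $\{0,\ldots,w\}$ such that $a(i)-a(j)\le 2h$ for all $i,j$. (The last condition is vacuous if $w$ is even; if $w$ is odd, it says that $a$ does not take both the values $0$ and $w$.) These functions are eventually constant, so there are countably many of them. Distinct $a,b$ are adjacent if $|a(i)-b(i)|\le 1$ for all $i$.

\claim{1}{For all $a,b\in V(G)$, $d_G(a,b)=\max_i|a(i)-b(i)|$. Moreover, there is a path from $a$ to $b$ along which every coordinate is monotone.}
Certainly the distance is at least this maximum. Let $a'(i)$ be the median of $a(i)-1$, $b(i)$ and $a(i)+1$; so $a'$ is obtained by moving each coordinate of $a$ one step towards $b$, unless it is there already. As the median of three non-increasing functions, $a'$ is non-increasing. If $a'(i)\ne b(i)$ then $a'(i)$ lies strictly between $a(i)$ and $b(i)$, so $a'$ takes the value $0$ or $w$ only where $b$ does. Hence $a'\in V(G)$, and repeating this step gives the required path. This proves (1).

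\bigskip

Write $a\succ b$ if $a(i)\ge b(i)+h+1$ for some $i$. By (1), if $d_G(a,b)\ge h+1$ then $a\succ b$ or $b\succ a$.

\claim{2}{Let $d_G(a,a')\le 1$ and $d_G(b,b')\le 1$, where $a=a'$ or $b=b'$ if $w$ is odd. Then we cannot have both $a\succ b$ and $b'\succ a'$.}
Suppose that $a(i)\ge b(i)+h+1$ and $b'(j)\ge a'(j)+h+1$. By exchanging $(a,b,i)$ with $(b',a',j)$ if necessary, we may assume that $i\le j$. Then $b'(i)\ge b'(j)$, and so
$$2h+1\ge w\ge a(i)-a'(j)\ge 2h+2+b(i)-b'(i)\ge 2h+1.$$
Thus equality holds throughout. It follows that $w$ is odd and $b\ne b'$, and therefore $a=a'$. But then $a(i)-a(j)=2h+1$, which is impossible. This proves (2).

\bigskip

Suppose that some geodesic loaded cycle has load $w+2$, and take the sequence given by \ref{swap}. Each of its pairs has distance at least $h+1$, and we may assume that $a_0\succ b_0$. By (2) and induction, $a_i\succ b_i$ for all $i$. In particular $b_0\succ a_0$, contrary to (2) with $a=a'=a_0$ and $b=b'=b_0$. Hence $\glc(G)\le w+1$.

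\claim{3}{$\odw(G)\ge w$.}
Suppose that $(T,(B_t:t\in V(T)))$ is a tree-decomposition in which every bag has diameter less than $w$. Let $z$ be the constant function with value $w$. Let $A$ be the set of vertices that take the value $0$ somewhere, and for $j\ge 1$ let $Y_j$ be the set of vertices $a$ with $a(j)=w$. By (1), each vertex of $A$ is joined within $A$ to the zero function, and each vertex of $Y_j$ is joined within $Y_j$ to $z$; so all these sets are connected. The function that equals $2h$ on $\{1,\ldots,j\}$ and $0$ elsewhere belongs to $A$, and adding the constant $w-2h$ to it gives an equal or adjacent vertex in $Y_j$. Thus $T(Y_j)$ meets both $T(A)$ and $T(\{z\})$.

Every vertex of $A$ has distance $w$ from $z$, so the subtrees $T(A)$ and $T(\{z\})$ are disjoint. Let $t$ be the vertex of $T(A)$ nearest to $T(\{z\})$. It lies on every path between these two subtrees, and hence it belongs to $T(Y_j)$ for every $j$. Choose $a\in B_t\cap A$, then $j$ with $a(j)=0$, and then $b\in B_t\cap Y_j$. Now $d_G(a,b)=w$, a contradiction. This proves (3).

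\bigskip

Since $w\ge 2$, (3) implies that $G$ is not a forest. By \ref{main}, $w+1\le \odw(G)+1\le \glc(G)\le w+1$. This proves \ref{countableex}.~\bbox

\section{Uncountable graphs}\label{sec:uncountable}

To gain the last unit we need a different reason for $\odw(G)$ to be large. A {\em word} means a finite sequence of zeros and ones, and $\Omega$ denotes the set of all infinite such sequences.

\begin{thm}\label{cantor}
{\bf Lemma:} Let $G$ be a graph, and suppose that for each word $\sigma$ there is a connected set $A_\sigma\subseteq V(G)$, such that:
\begin{itemize}
\item $A_{\sigma0}$ and $A_{\sigma1}$ are subsets of $A_\sigma$, at distance at least $w$ from each other; and
\item for each $\xi\in \Omega$, some vertex belongs to $A_\sigma$ for every finite initial segment $\sigma$ of $\xi$.
\end{itemize}
Then $\odw(G)\ge w$.
\end{thm}
\Proof
Suppose that $(T,(B_t:t\in V(T)))$ is a tree-decomposition in which every bag has diameter less than $w$. Fix a root of $T$. Every subtree has a unique vertex nearest to the root; let us call the distance of this vertex from the root the {\em depth} of the subtree. For each word $\sigma$, the trees $T(A_{\sigma0})$ and $T(A_{\sigma1})$ are disjoint subtrees of $T(A_\sigma)$, and so one of them has greater depth than $T(A_\sigma)$. Hence there exists $\xi\in\Omega$ such that the depths of the trees $T(A_\sigma)$ are unbounded as $\sigma$ runs over the initial segments of $\xi$. But by the second hypothesis these trees have a common vertex, a contradiction. This proves \ref{cantor}.~\bbox

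\begin{thm}\label{uncountableex}
{\bf Theorem:} For every integer $w\ge 3$ with $w\ne 5$, there is a connected graph of type $(w,w)$ with $2^{\aleph_0}$ vertices.
\end{thm}
\Proof
Write $w=3\alpha+\beta$ with $\beta\in\{0,1,2\}$. Since $w\ge 3$ and $w\ne 5$, we have $\alpha\ge 1$ and $\beta\le \alpha$.

Let $U$ be the set of pairs $(\xi,n)$ with $\xi\in\Omega$ and $n\in\{0,1,2,\ldots\}\cup\{\infty\}$. The {\em branch} of $(\xi,n)$ is $\xi$, and its {\em stem} is the initial segment of $\xi$ of length $n$ (all of $\xi$, if $n=\infty$). Order $U$ linearly, first by $n$, and then by some fixed linear order of $\Omega$. For $u,v\in U$, write $u\to v$ if $u\le v$ and the stem of $v$ is an initial segment of the branch of $u$. In particular, $u\to u$.

Let $H$ be the bipartite graph with vertices $x_u,y_u\;(u\in U)$, in which $y_ux_v$ is an edge when $u\to v$. Give this edge length $\beta$ if $u=v$, and length $\alpha$ otherwise. Let $G$ be obtained from $H$ by replacing each edge with a path of its length. (If $\beta=0$, this means contracting the matching $\{x_uy_u:u\in U\}$. No parallel edges arise, since $u\to v$ and $v\to u$ imply $u=v$.) We use the names of vertices of $H$ for their images in $G$.

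\claim{1}{If $u\to v$, $u'\to v$ and $u'\to t$, where $u\le t\le v$, then $u\to t$.}
The stems of $t$ and $v$ are both initial segments of the branch of $u'$, and the first is no longer than the second. So the stem of $t$ is an initial segment of the stem of $v$, and hence of the branch of $u$. This proves (1).

\claim{2}{Every induced cycle of $H$ has length four; and if $y_u,y_{u'}$ have a common neighbour in $H$, then $d_G(y_u,y_{u'})\le \alpha+\beta$.}
Take a cycle of $H$ of length at least six, and choose $x_v$ in it with $v$ maximum. Let $x_s,y_u,x_v,y_{u'},x_t$ be consecutive vertices of the cycle, where we may assume that $s<t$. Then $u\le s<t<v$, so $y_ux_t$ is a chord by (1). This gives the first statement. For the second, let $x_v$ be a common neighbour, and assume that $u\le u'$. By (1) with $t=u'$, we have $u\to u'$, and so $y_u,x_{u'},y_{u'}$ gives a walk in $G$ of length at most $\alpha+\beta$. This proves (2).

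\claim{3}{$\glc(G)\le w$.}
Suppose that $(C,F)$ is a geodesic loaded cycle with load $L=w+1$. Observe that $\alpha+\beta<L/2$, because $\beta\le \alpha$. The cycle $C$ arises from a cycle $D$ of $H$. Number the components of $C\setminus F$ in cyclic order by the integers modulo $L$, and for $p\in V(D)$ let $f(p)$ be the number of the component containing $p$. If $p,q\in V(D)$ and $d_G(p,q)<L/2$, then since $(C,F)$ is geodesic, there is a unique integer $\lambda(p,q)\equiv f(q)-f(p)$ modulo $L$ with $|\lambda(p,q)|<L/2$; and it satisfies
$$|\lambda(p,q)|\le d_G(p,q),\qquad \lambda(q,p)=-\lambda(p,q).$$
In particular, $\lambda(p,q)$ is defined whenever $p,q\in V(D)$ are adjacent in $H$.

If $q$ follows $p$ in $D$, then $\lambda(p,q)$ is the number of edges of $F$ in the path that replaces $pq$, since this number is at most $\alpha<L/2$. So the sum of $\lambda$ around $D$ is $L$. Take a shortest cycle of $H[V(D)]$ around which the sum of $\lambda$ is nonzero. It is induced, since a chord would split the sum into the sums around two shorter cycles. By (2) it has four vertices, say $y_u,x_s,y_{u'},x_t$ in order, and $d_G(y_u,y_{u'})\le \alpha+\beta$. For each $x\in\{x_s,x_t\}$, the number
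$$\lambda(y_u,x)+\lambda(x,y_{u'})-\lambda(y_u,y_{u'})$$
is a multiple of $L$ with absolute value at most $3\alpha+\beta<L$, and so it is zero. Subtracting these two equations shows that the sum around the cycle is zero after all, a contradiction. This proves (3).

\bigskip

For each word $\sigma$, let $U_\sigma$ be the set of members of $U$ whose stem begins with $\sigma$. Let $H_\sigma$ be the subgraph of $H$ induced on $\{x_u,y_u:u\in U_\sigma\}$, and let $A_\sigma$ be the vertex set of the corresponding subgraph of $G$. This set is connected. Indeed, if $\sigma$ has length $k$, then $(\xi,k)\to(\xi,n)$ for each $(\xi,n)\in U_\sigma$, and every two members of $U$ with stem $\sigma$ are related by $\to$ in one direction or the other. Taking $\sigma$ to be the empty word shows that $G$ is connected.

\claim{4}{For each word $\sigma$, the distance between $A_{\sigma0}$ and $A_{\sigma1}$ is at least $w$.}
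These sets are disjoint, and a shortest path between them arises from a path $P$ of $H$ from $H_{\sigma0}$ to $H_{\sigma1}$ with no internal vertex in either. If $u\in U_{\sigma0}$ and $u\to v$, then $v\in U_{\sigma0}$. So the first two vertices of $P$ are $x_v,y_u$, where $v\in U_{\sigma0}$ and $u\notin U_{\sigma0}$. The edge between them has length $\alpha$, and the branch of $u$ begins with $\sigma0$. Similarly, the last edge of $P$ has length $\alpha$, and the penultimate vertex of $P$ is some $y_{u'}$, where the branch of $u'$ begins with $\sigma1$. Thus $u\ne u'$, and $P$ has at least two edges between $y_u$ and $y_{u'}$. Of two consecutive edges, one has length $\alpha$ and the other has length at least $\beta$. So the total length is at least $3\alpha+\beta=w$. This proves (4).

\bigskip

For each $\xi\in \Omega$, the vertex $x_{(\xi,\infty)}$ belongs to $A_\sigma$ for every finite initial segment $\sigma$ of $\xi$. So $\odw(G)\ge w$ by (4) and \ref{cantor}, and in particular $G$ has a cycle. By \ref{main} and (3), $w\le \odw(G)\le \glc(G)\le w$. This proves \ref{uncountableex}.~\bbox

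\section{Finite graphs}\label{sec:finite}

Both the arguments for large $\odw(G)$ given so far need $G$ to be infinite. For finite graphs we use instead the Borsuk--Ulam theorem. Let $\Sigma$ be the unit sphere in $\mathbb{R}^3$.

\begin{thm}\label{borsuk}
{\bf Theorem \cite{borsuk}:} For every continuous map $g:\Sigma\to\mathbb{R}^2$, there exists $z\in\Sigma$ with $g(z)=g(-z)$.
\end{thm}

Here is the plan. Our graph will contain a copy of a fine triangulation of $\Sigma$ in which antipodal points are at distance $w$, and then \ref{borsuk} forces two such points into one bag. Whenever two vertices are at distance more than $\lceil w/2\rceil$, some point of $\Sigma$ will be responsible for it. As two distant walkers exchange places, this point must travel in small steps to its antipode; and the exchange in \ref{swap} is too short to take it that far. The classical Borsuk graphs, which have large chromatic number and no short odd cycle, rely on a similar contrast (see~\cite{matousek}).

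\begin{thm}\label{finiteex}
{\bf Theorem:} For every integer $w\ge 1$, there is a finite connected graph $G$ with $\odw(G)=w$ and $\glc(G)\le w+2$.
\end{thm}
\Proof
Let $h:=\lceil w/2\rceil$ and $\varepsilon:=2h-w$; so $\varepsilon=0$ if $w$ is even, and $\varepsilon=1$ if $w$ is odd. Choose $\rho>0$ such that
$$2^{h+3}(w+3)\rho<\pi,$$
and let $\delta:=\rho/h$. Let $\theta$ denote angular distance in $\Sigma$; a {\em cap} means a closed ball of radius $\rho$ in this metric. Take a finite triangulation $K$ of $\Sigma$, in which every triangle has diameter less than $\delta/2$, and whose vertex set $X$ satisfies $X=-X$.

The vertices of $G$ are the functions $a:X\to\{0,\ldots,h\}$ with the following three properties:
\begin{itemize}
\item[(i)] for each $x\in X$, at least one of $a(x),a(-x)$ is zero;
\item[(ii)] $a(x)+a(y)\le h$ whenever $\theta(x,y)>2\rho$; and
\item[(iii)] for $1\le j\le h$, the set $\{x:a(x)\ge j\}$ can be covered by at most $2^{h-j}$ caps.
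\end{itemize}
Distinct vertices $a,b$ are adjacent if $|a(x)-b(x)|\le 1$ for all $x$ and, when $w$ is even, there is no $x$ with $a(x)$ and $b(-x)$ both positive.

Subtracting one from all the positive values of a nonzero vertex gives an adjacent vertex. So every vertex is within distance $h$ of the zero function, and within distance $h-1$ of a vertex with values in $\{0,1\}$. When $w$ is odd, the vertices of the latter kind are pairwise adjacent. In both cases, $G$ is connected and has diameter at most $w$, and so $\odw(G)\le w$.

Let us say $x\in X$ is a {\em witness} for the ordered pair $(a,b)$ if
$$a(x)+b(-x)\ge h+1+\varepsilon.$$
In that case both $a(x)$ and $b(-x)$ are positive, and $-x$ is a witness for $(b,a)$.

\claim{1}{If $d_G(a,b)\ge h+1$, then $(a,b)$ has a witness.}
Suppose that there is no witness. For $0\le t\le h$, define
$$c_t(x):=\max\bigl(a(x)-t,\;b(x)-(h-t),\;0\bigr).$$
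Then $c_0=a$ and $c_h=b$, and consecutive functions differ by at most one at each point. We will show that these functions form a walk in $G$, possibly with repeated terms.

Suppose that $c_s(x)$ and $c_t(-x)$ are both positive, where $|s-t|\le 1$. Since $a,b$ satisfy (i), one of these two values comes from $a$ and the other from $b$. From the symmetry we may assume that $a(x)\ge s+1$ and $b(-x)\ge h-t+1$. Since $x$ is not a witness, $h+2+s-t\le h+\varepsilon$; and therefore $s\ne t$ and $w$ is odd. This shows that each $c_t$ satisfies (i), and that consecutive functions satisfy the extra condition for adjacency when $w$ is even.

It remains to check (ii) and (iii) for $0<t<h$. Let $\theta(x,y)>2\rho$. If one of $c_t(x),c_t(y)$ is zero, or both come from $a$, or both come from $b$, then their sum is at most $h$. Otherwise we may assume that their sum is $a(x)+b(y)-h$, which is again at most $h$. So (ii) holds. Finally, if $c_t(x)\ge j\ge 1$, then $a(x)\ge j+1$ or $b(x)\ge j+1$. Hence $\{x:c_t(x)\ge j\}$ is empty if $j=h$, and can be covered by $2\cdot 2^{h-j-1}$ caps if $j<h$. So (iii) holds, and consequently $d_G(a,b)\le h$. This proves (1).

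\claim{2}{If $x$ is a witness for $(a,b)$, and $y$ is a witness for $(a',b')$, where $d_G(a,a')+d_G(b,b')\le 1+\varepsilon$, then $\theta(x,y)\le 2\rho$.}
We have $a(y)+b(-y)\ge a'(y)+b'(-y)-(1+\varepsilon)\ge h$, and so
$$\bigl(a(x)+a(y)\bigr)+\bigl(b(-x)+b(-y)\bigr)\ge 2h+1.$$
One of the two brackets exceeds $h$, and the claim follows from (ii). This proves (2).

\claim{3}{$\glc(G)\le w+2$.}
Suppose that $(C,F)$ is a geodesic loaded cycle with load $L=w+3$. Then $\lfloor L/2\rfloor=h+1$, and $L$ is odd exactly when $\varepsilon=0$. Let $(a_0,b_0),\ldots,(a_n,b_n)$ be as in \ref{swap}. By (1), we can choose a witness $x_i$ for each $(a_i,b_i)$, and since $(a_n,b_n)=(b_0,a_0)$, we can take $x_n=-x_0$. By (2), $\theta(x_{i-1},x_i)\le 2\rho$ for $1\le i\le n$.

Let $Z$ be the set of ends of edges in $F$; thus $|Z|\le 2L$. For each $i$, one of $a_i,b_i$ is in $Z$, and so some member of $Z$ is positive at $x_i$ or at $-x_i$. By (iii) with $j=1$, the points $x_0,\ldots,x_n$ can therefore be covered by $M:=2\cdot 2L\cdot 2^{h-1}$ caps. Hence the numbers $\theta(x_0,x_i)$ can be covered by $M$ intervals of length $2\rho$. On the other hand, they run from $0$ to $\pi$ in steps of size at most $2\rho$, so every point of $[0,\pi]$ is within $\rho$ of one of them. It follows that
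$$\pi\le 4\rho M=2^{h+3}(w+3)\rho,$$
contrary to the choice of $\rho$. This proves (3).

\bigskip

Now we place the sphere inside $G$. For $p\in X$, define
$$a_p(x):=\max\bigl(0,\;h-\lfloor \theta(p,x)/\delta\rfloor\bigr).$$
This function vanishes outside the cap with centre $p$, and so it satisfies (i), (ii) and (iii). If $p,q$ are adjacent in $K$, then $a_p,a_q$ are equal or adjacent in $G$: they differ by at most one at each point since $\theta(p,q)<\delta$, and $a_p(x),a_q(-x)$ are never both positive since $2\rho+\delta<\pi$.

\claim{4}{If $p,q\in X$ and $\theta(p,-q)<\delta$, then $d_G(a_p,a_q)\ge w$.}
For $a\in V(G)$ let $\phi(a):=a(p)-a(-p)$. Then $\phi(a_p)=h$ and $\phi(a_q)=-h$. From (i) and the definition of adjacency, $\phi$ changes by at most one along each edge, except that it may jump between $1$ and $-1$ when $w$ is odd. So every path from $a_p$ to $a_q$ has length at least $2h-\varepsilon=w$. This proves (4).

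\bigskip

Let $(T,(B_t:t\in V(T)))$ be a tree-decomposition of $G$; we must find a bag of diameter at least $w$. Since $G$ is finite, we may assume that $T$ is finite, and we regard $T$ as drawn in the plane. For each vertex, edge or triangle $\sigma$ of $K$, let $T_\sigma$ be the intersection of the subtrees $T(\{a_p\})$ over all vertices $p$ of $\sigma$. These subtrees pairwise intersect, so by the Helly property of subtrees, $T_\sigma$ is a non-null subtree. If $\sigma\subseteq\tau$ then $T_\tau\subseteq T_\sigma$.

The simplices of the barycentric subdivision of $K$ correspond to the chains $\sigma_0\subset\cdots\subset\sigma_j$ of simplices of $K$. There is a continuous map $g:\Sigma\to T$ that sends the simplex corresponding to each such chain into $T_{\sigma_0}$. To see this, define $g$ on these simplices in order of dimension. When we reach a simplex, its boundary has already been mapped into $T_{\sigma_0}$, and the map extends over the simplex because $T_{\sigma_0}$ is contractible. Every point $z\in\Sigma$ lies in a triangle of the subdivision, and for such a triangle $\sigma_0$ is a vertex. Thus for each $z$ there exists $p\in X$ with $\theta(z,p)<\delta/2$ and $g(z)\in T(\{a_p\})$.

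By \ref{borsuk}, there exists $z$ with $g(z)=g(-z)$. Choose $p$ for $z$ and $q$ for $-z$ as above; then $\theta(p,-q)<\delta$. The subtrees $T(\{a_p\})$ and $T(\{a_q\})$ have a point in common, and hence a vertex in common. The bag at this vertex contains $a_p$ and $a_q$, and so has diameter at least $w$ by (4). This proves \ref{finiteex}.~\bbox

\section{On the possible types}\label{sec:types}

Finally we deduce \ref{types0}, which we restate:

\begin{thm}\label{types}
{\bf Theorem:} Let $w,\ell$ be integers with $3\le \ell\le 3w$.
\begin{itemize}
\item If $\ell\ge w+2$, there is a finite connected graph of type $(w,\ell)$.
\item If $\ell=w+1$, there is a countable connected graph of type $(w,\ell)$.
\item If $\ell=w\ne 5$, there is a connected graph of type $(w,\ell)$ with $2^{\aleph_0}$ vertices.
\end{itemize}
\end{thm}
\Proof
The second and third statements are \ref{countableex} and \ref{uncountableex}. For the first, let $G_1$ be the graph of \ref{finiteex}, let $G_2$ be a cycle of length $\ell$, and make $G$ by identifying a vertex of $G_1$ with a vertex of $G_2$. Distances within $G_1$ and within $G_2$ are unchanged, and every cycle of $G$ lies in one of them. Hence $\glc(G)=\max(\glc(G_1),\ell)=\ell$, and $\odw(G)\ge \odw(G_1)=w$.

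Since $\ell\le 3w$, we can divide $G_2$ into three paths of length at most $w$. Their vertex sets, together with a central bag consisting of their three ends, form a tree-decomposition of $G_2$ with bags of diameter at most $w$. Join it to an optimal tree-decomposition of $G_1$, by a tree edge between two bags that contain the identified vertex. This shows that $\odw(G)\le w$, and so proves \ref{types}.~\bbox

Now \ref{countable0} follows: ``if'' is given by \ref{types}, and ``only if'' by \ref{BSthm} and \ref{main}.

What is left? We do not know whether there is a graph of type $(5,5)$. By \ref{main} it would have to be uncountable. The construction of \ref{uncountableex} misses it because $5$ is the only integer $w\ge 3$ that is not of the form $3\alpha+\beta$ with integers $0\le \beta\le \alpha$.

Nor do we know whether a finite graph with a cycle can have type $(w,w+1)$. This does not happen for $w=2$ or $w=3$. Indeed, for $k\in\{4,5\}$, loading any $k$ edges of an induced cycle of length at least $k$ gives a geodesic loaded cycle. So a finite graph with $\glc(G)=3$ is chordal, and has $\odw(G)=1$ by~\cite{gavril}; and one with $\glc(G)=4$ has no induced cycle of length more than four, and has $\odw(G)\le 2$ by~\cite{GKKPP}. For each $w\ge 4$, our results show that the least value of $\glc(G)$ over finite graphs with $\odw(G)=w$ is either $w+1$ or $w+2$.

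\end{document}
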